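\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\hE}{\hat{\bf E}}
\newcommand{\hP}{\hat{\bf P}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\eps}{\varepsilon}

\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\parindent=0pt
\parskip=4pt
\centerline{\LARGE \bfseries A short proof of the assortativity formula}
\smallskip
\centerline{\LARGE \bfseries for sparse random intersection graphs}

\par\vskip 3em
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bloznelis, Jaworski and Kurauskas determined the asymptotic correlation between the degrees of
adjacent vertices of a sparse active random intersection graph. We give a short, self-contained proof
of their theorem, for every intersection threshold and for finite or infinite third moment.
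Conditioning on an edge is replaced, through an exact change of measure with bounded density, by a
conditioning that keeps the underlying random sets independent. One probability then controls
every error term. The method also gives their formulas for neighbour connectivity and for the
passive model, where one boundary case needs an additional hypothesis.
\end{abstract}

\smallskip
{\bfseries key words:} assortativity, clustering, random intersection graph, size biasing,
harmonic mean formula

\section{Introduction}

In social networks the degrees of adjacent vertices tend to be positively correlated
\cite{Newman}. One explanation is that two acquaintances belong to a common group, whose other members
are neighbours of both. Bloznelis, Jaworski and Kurauskas \cite{BJK} made this precise for the
active and passive random intersection graphs of Godehardt and Jaworski \cite{GJ}. Their main
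theorem, Theorem~\ref{T1} below, gives the limit of the correlation in the active graph.
The purpose of this paper is to prove it more simply. We also obtain the three
companion theorems of \cite{BJK}, numbered here as in the arXiv version of that paper.

Let us define the quantities involved. Both graphs are built from independent random subsets
$D_1,\dots,D_n$ of $W=\{w_1,\dots,w_m\}$. The size $X_i=|D_i|$ has distribution $P$, and given
its size, $D_i$ is uniformly distributed. The parameters $m=m_n$ and $P=P_n$ depend on $n$, and limits are
taken as $n,m\to\infty$. Fix two vertices; by symmetry the choice does not matter. Let $d_1,d_2$ be their
degrees and $d_{12}$ the number of their common neighbours. The subscript in $\PP_{12}$, $\E_{12}$,
$\Var_{12}$, $\Cov_{12}$ indicates conditioning on the two vertices being adjacent.
The {\it assortativity coefficient} is
\[
 r=\frac{\Cov_{12}(d_1,d_2)}{\Var_{12}\,d_1},
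\]
and the related averages are
\[
 b=\E_{12}d_1,\qquad h=\E_{12}d_{12},\qquad
 b_k=\E_{12}(d_1\,|\,d_2=k),\qquad h_k=\E_{12}(d_{12}\,|\,d_2=k).
\]

The proof of Theorem~\ref{T1} in \cite{BJK} evaluates the probabilities of an edge, two paths, a star and
a triangle. It uses four lemmas, a truncation of the set sizes and separate remainder estimates
for these subgraphs. Later work offers other routes to some of the results.
Kurauskas \cite{K} obtains the limit of the empirical assortativity coefficient from local weak
convergence and Sidorenko's inequality. This covers intersection threshold one and degrees with a finite third
moment. Bloznelis, Karjalainen and Leskel\"a \cite{BKL} treat a generalization of the passive
graph, with $m$ and $n$ of the same order, using truncation and coupling.

Our starting point is that adjacency is a union of equally likely events, called witnesses. Given one
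witness, the sets $D_i$ remain independent. If $N$ counts the witnesses that occur, then weighting this
product measure by $1/N$ reproduces $\PP_{12}$ exactly on the variables of interest. The weight is
bounded, so no truncation is needed. In the active graph, moreover, all errors are controlled by
the probability of a second witness, and one union bound shows that it tends to zero.
The case of an infinite third moment then follows from Fatou's lemma.

Several ingredients are borrowed. The weight $1/N$ is that of Aldous's harmonic mean formula
\cite{Aldous}; see also Karp and Luby \cite{KL}. Approximate conditioning on a single witness, and the
decomposition of the limiting degrees into shared and individual parts, appear for related models in
Bloznelis \cite{B14} and in \cite{BKL}. From \cite{BJK} we take the distinction between common neighbours
produced by the witness and all others, and the comparison of a passive degree with a count of links.

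Sections 2 and 3 state the results for the two models, and Section 4 proves them. The entire proof of
Theorem~\ref{T1} consists of Lemmas~\ref{L1} and~\ref{L2} and the calculation that follows them.

\section{Active intersection graph}

Fix an integer $s\ge1$. The {\it active graph} $G_s(n,m,P)$ has vertices $v_1,\dots,v_n$, with
$v_i\sim v_j$ when $|D_i\cap D_j|\ge s$. As in \cite{BJK}, an $s$-subset of $W$ is called a {\it joint}. Put
\[
 M=\tbinom ms,\qquad \beta_n=M/n,\qquad Y_i=\tbinom{X_i}{s},\qquad
 Z_i=\beta_n^{-1/2}Y_i,\qquad a_k=\E Y_1^k .
\]
We use the conditions

{\it (i) $Z_1$ converges in distribution to a random variable $Z$;}

{\it (ii-k) $0<\E Z^k<\infty$ and $\E Z_1^k\to\E Z^k$.}

Write $z_k=\E Z^k$ and $(x)_i=x(x-1)\cdots(x-i+1)$. Let $d_*$ have the mixed Poisson distribution
\[
 p_k=\PP(d_*=k)=\E\bigl(e^{-z_1Z}(z_1Z)^k\bigr)/k!,\qquad k=0,1,\dots .
\]
Its factorial moments are $\overline\delta_i=\E(d_*)_i=z_1^iz_i$. This is the limiting degree distribution
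\cite{B13}, although we shall not use that fact.

\begin{tm}\label{T1}
Suppose that {\rm (i)} holds and $\beta_n\to\beta\in(0,\infty)$. Under {\rm (ii-3)},
\begin{equation}\label{r-active}
 r=\frac{a_1}{\beta^{-1}(a_1a_3-a_2^2)+a_2}+o(1)
 =\frac1{\sqrt\beta}\,
 \frac{\overline\delta_1^{5/2}}
 {\overline\delta_3\overline\delta_1-\overline\delta_2^2+\overline\delta_2\overline\delta_1}+o(1).
\end{equation}
If instead {\rm (ii-2)} holds and $\E Z^3=\infty$, then $r=o(1)$.
\end{tm}

{\it Remark 1.} The same proof gives $r=o(1)$ when (i) and (ii-2) hold and $\beta_n\to\infty$.
This is Remark 1 of \cite{BJK}, which is proved there by a separate argument.

\begin{tm}\label{T2}
Suppose that {\rm (i)} and {\rm (ii-2)} hold and $\beta_n\to\beta\in(0,\infty)$. Then
\[
 b=1+\beta^{-1}a_2+o(1),\qquad h=\beta^{-1}a_1+o(1),
\]
and, for each integer $k\ge0$,
\[
 h_{k+1}=\frac{a_1}{\beta}\,\frac{k\,p_k}{(k+1)p_{k+1}}+o(1),\qquad
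 b_{k+1}=1+\beta^{-1}(a_2-a_1)+h_{k+1}+o(1).
\]
Moreover, $a_1\to(\beta\overline\delta_1)^{1/2}$ and $a_2\to\beta\overline\delta_2/\overline\delta_1$.
\end{tm}

\section{Passive intersection graph}

The {\it passive graph} $G_1^*(n,m,P)$ has vertex set $W$, and two vertices are adjacent when some
$D_i$ contains both. For this model put $\beta_n=m/n$ and $y_i=\E(X_1)_i$. The conditions are

{\it (iii) $X_1$ converges in distribution to a random variable $Z$;}

{\it (iv) $\PP(Z\ge2)>0$ and $\E X_1^4\to\E Z^4<\infty$.}

When $\beta_n\to\beta\in(0,\infty)$, let $\Lambda,\tilde Z_1,\tilde Z_2,\dots$ be independent, where
$\Lambda$ is Poisson with mean $\beta^{-1}\E Z$ and $\PP(\tilde Z_i=j)=(j+1)\PP(Z=j+1)/\E Z$. Define
\[
 d_{**}=\sum_{i=1}^{\Lambda}\tilde Z_i,\qquad
 d_{2*}=\sum_{i=1}^{\Lambda}(\tilde Z_i)_2,\qquad \delta_{*i}=\E d_{**}^i .
\]

\begin{tm}\label{T3}
Suppose that {\rm (iii)} and {\rm (iv)} hold. If $\beta_n\to\beta\in(0,\infty)$, then
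\begin{align}
 r&=\frac{y_2y_4+y_2y_3-y_3^2}{y_2y_4+y_2y_3-y_3^2+\beta_n^{-1}y_2^2(y_2+y_3)}+o(1)
 \label{r-passive}\\
 &=1-\frac{\delta_{*2}\delta_{*1}^2-\delta_{*1}^4}{\delta_{*1}\delta_{*3}-\delta_{*2}^2}+o(1).
 \label{r-passive2}
\end{align}
If $\beta_n\to0$ and $n\beta_n^3\to\infty$, then $r=o(1)$. If $\beta_n\to\infty$ and the distribution
of $Z$ has at least two atoms in $\{2,3,\dots\}$, then $r=1-o(1)$.
\end{tm}

{\it Remark 2.} The arXiv version of \cite{BJK} states the last assertion without the hypothesis on atoms.
In that generality it fails: if $X_i\equiv2$ and $\beta_n\to\infty$, then $r=o(1)$.

\begin{tm}\label{T4}
Suppose that {\rm (iii)} and {\rm (iv)} hold and $\beta_n\to\beta\in(0,\infty)$. Then
\begin{align*}
 b&=1+\beta_n^{-1}y_2+y_3/y_2+O(n^{-1})=\delta_{*2}/\delta_{*1}+o(1),\\
 h&=y_3/y_2+O(n^{-1})=\delta_{*2}/\delta_{*1}-1-\delta_{*1}+o(1).
\end{align*}
For each integer $k\ge1$ with $\PP(d_{**}=k)>0$,
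\begin{align*}
 h_k&=k^{-1}\E(d_{2*}\,|\,d_{**}=k)+o(1),\\
 b_k&=1+\beta^{-1}y_2+h_k+o(1)=1+\delta_{*1}+h_k+o(1).
\end{align*}
\end{tm}

\section{Proofs}

We use the following standard facts \cite[Theorems 3.4--3.6]{Bill}. Let non-negative integrable random variables
$\xi_n$ converge in distribution to $\xi$. Then $\liminf\E\xi_n\ge\E\xi$ (Fatou's lemma), and
$\E\xi_n\to\E\xi<\infty$ if and only if the $\xi_n$ are uniformly integrable. Thus (i) and (ii-k) make
$Z_1^k$ uniformly integrable, (iii) and (iv) do the same for $X_1^4$, and in both cases the lower moments converge.
Throughout, $n$ is sufficiently large.

In the active graph the {\it witnesses} of $v_1\sim v_2$ are the events $\{J\subset D_1\cap D_2\}$,
one for each joint $J$. In the passive graph the witnesses of $w_1\sim w_2$ are the events
$\{w_1,w_2\in D_i\}$, $1\le i\le n$. Let $N$ be the number of witnesses that occur, so that adjacency
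means $N\ge1$. Fix one witness, write $\hP$ and $\hE$ for probability and expectation conditional on it, and put
\[
 \eps=\hP(N>1),\qquad \rho=N^{-1}/\,\hE N^{-1}.
\]
Call a function of $D_1,\dots,D_n$ {\it symmetric} if it is unchanged by permutations of $W$ in the
active case, or by permutations of $D_1,\dots,D_n$ in the passive case. Examples are $N$, $d_1$, $d_2$ and $d_{12}$.

\begin{lem}\label{L1}
For symmetric $f$ we have $\E_{12}f=\hE\rho f$. If $\eps\le1/2$, then
\begin{equation}\label{rho}
 \rho\le2,\qquad |\rho-1|\le2\eps+\I_{\{N>1\}}.
\end{equation}
Hence, if $\eps\to0$, limits in distribution and uniform integrability of symmetric random vectors carry over
from $\hP$ to $\PP_{12}$.
\end{lem}

\begin{proof}
We have $\I_{\{N\ge1\}}=\sum_B\I_B/N$, where $B$ runs over the witnesses and $0/0=0$. The permutations
preserve the law of $(D_1,\dots,D_n)$ and act transitively on the witnesses. Therefore
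\[
 \E f\I_{\{N\ge1\}}=\sum_B\PP(B)\,\E(f/N\,|\,B)=\E N\cdot\hE(f/N).
\]
Dividing by the same identity for $f=1$ gives the first claim. Since $1-\eps\le\hE N^{-1}\le1$, we
have $1\le\rho\le1+2\eps$ on $\{N=1\}$ and $0<\rho\le1$ on $\{N>1\}$. This proves (\ref{rho}).
The last claim follows from $\hE|\rho-1|\le3\eps$ and $\rho\le2$.
\end{proof}

\subsection{Active graph}

The fixed witness is $\{S\subset D_1\cap D_2\}$, where $S$ is a joint. For $i=1,2$ define the
symmetric random variables
\[
 \lambda_i=(n-2)\PP(v_3\sim v_i\,|\,D_1,D_2),\qquad
 \lambda_{12}=(n-2)\PP(v_3\sim v_1,\ v_3\sim v_2\,|\,D_1,D_2).
\]
Let $\zeta_1,\zeta_2$ be independent, each with the size-biased distribution of $z_1Z$. That is,
\[
 \E\varphi(\zeta_i)=z_1^{-1}\E Z\varphi(z_1Z)\quad\text{for }\varphi\ge0,
 \qquad\text{so that}\qquad \E\zeta_i=z_2,\quad \E\zeta_i^2=z_1z_3 .
\]
Put $\kappa=z_1/\sqrt\beta$, with $\kappa=0$ for $\beta=\infty$.

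\begin{lem}\label{L2}
Suppose that {\rm (i)} and {\rm (ii-2)} hold and $\beta_n\to\beta\in(0,\infty]$. Under $\PP_{12}$ the
vector $(\lambda_1,\lambda_2,\lambda_{12})$ converges in distribution to $(\zeta_1,\zeta_2,\kappa)$,
and $\lambda_1$, $\lambda_{12}$, $\lambda_1\lambda_2$ are uniformly integrable. If {\rm (ii-3)} holds, so is
$\lambda_1^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{L1} it suffices to prove that $\eps\to0$ and that the assertions hold under $\hP$.

A given joint lies in $D_i$ with probability $Y_i/M$ conditionally on $X_i$, and with probability $a_1/M$
unconditionally. Under $\hP$ the sets $D_1,D_2$ are independent, $D_i\setminus S$ is uniform in
$W\setminus S$ given its size, and Bayes' formula gives
\[
 \hE\varphi(Z_i)=\E Z_1\varphi(Z_1)/\E Z_1,\qquad i=1,2.
\]
Hence, under $\hP$, the pair $(z_1Z_1,z_1Z_2)$ converges in distribution to $(\zeta_1,\zeta_2)$, and (ii-k) makes
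$Z_i^{k-1}$ uniformly integrable. By independence, $Z_1Z_2$ is uniformly integrable too.

A second witness occurs exactly when $D_1\setminus S$ meets $D_2\setminus S$. We have
$(X_i-s)^s\le s!\,Y_i$ and $Y_1Y_2\le m^sZ_1Z_2/n$. The union bound and Jensen's inequality therefore give
\begin{equation}\label{eps}
 \eps\le\hE\,\frac{(X_1-s)(X_2-s)}{m-s}\le O(1)\,\hE(Z_1Z_2/n)^{1/s}=O(n^{-1/s}).
\end{equation}

For a joint $J$ and a set $F\subset W\setminus J$ of size $x-s$, the probability
\[
 e(x)=\PP(D_3\cap F\ne\emptyset\,|\,J\subset D_3)
\]
depends on $J$ and $F$ only through $x$. In particular $e(X_i)=\hP(N>1\,|\,D_i)$, so $\hE e(X_i)=\eps$ for $i=1,2$.
With $\kappa_n=(n-2)a_1/M$, we claim that
\begin{align}
 \kappa_nY_i\bigl(1-e(X_i)\bigr)&\le\lambda_i\le\kappa_nY_i, \label{one}\\
 \kappa_n&\le\lambda_{12}\le\kappa_n+\kappa_nY_1e(X_2)\qquad\text{if }D_1\cap D_2=S. \label{two}
\end{align}
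To see (\ref{one}), let $J$ run over the $Y_i$ joints in $D_i$. The event $v_3\sim v_i$ is the union of the events
$\{J\subset D_3\}$, and it contains the disjoint events $\{D_3\cap D_i=J\}$. Given $D_i$, each of the latter has
probability $(1-e(X_i))a_1/M$.

To see (\ref{two}), note that $v_3$ is a common neighbour whenever $S\subset D_3$. If it is a common neighbour
and $S\not\subset D_3$, then $D_3$ contains one of the $Y_1$ joints $J\subset D_1$ and also meets
$F=D_2\setminus S$. Since $F$ is disjoint from $D_1$, this has probability $e(X_2)a_1/M$ for each $J$.

Finally,
\[
 \kappa_n=(1-2/n)\beta_n^{-1/2}\,\E Z_1\to\kappa,\qquad \kappa_nY_i=(z_1+o(1))Z_i ,
\]
where the $o(1)$ is non-random. By (\ref{eps}), $e(X_i)\to0$ in $\hP$-probability and
$\hP(D_1\cap D_2=S)\to1$. So (\ref{one}) and (\ref{two}) give the convergence in distribution.
Uniform integrability follows from $\lambda_{12}\le\lambda_i\le O(1)Z_i$.
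\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Remark 1]
Condition on sets $D_1,D_2$ with $v_1\sim v_2$. Then
$d_i':=d_i-1=\sum_{t\ge3}\I_{\{v_t\sim v_i\}}$, and terms with different $t$ are independent. Thus, with
$c_n=(n-3)/(n-2)$,
\begin{gather*}
 \E_{12}d_1'=\E_{12}d_2'=\E_{12}\lambda_1,\\
 \E_{12}d_1'd_2'=\E_{12}(\lambda_{12}+c_n\lambda_1\lambda_2),\qquad
 \E_{12}(d_1')^2=\E_{12}(\lambda_1+c_n\lambda_1^2).
\end{gather*}
Lemma~\ref{L2}, together with Fatou's lemma for $\lambda_1^2$, yields
\[
 \Cov_{12}(d_1,d_2)\to\kappa,\qquad
 \liminf\Var_{12}\,d_1\ge z_2+z_1z_3-z_2^2=z_2+\Var\,\zeta_1>0 .
\]
Hence $r\to0$ if $z_3=\infty$ or $\beta=\infty$. Under (ii-3), $\lambda_1^2$ is uniformly integrable, so the
variance converges to the displayed bound and
\[
 r\to\frac1{\sqrt\beta}\,\frac{z_1}{z_2+z_1z_3-z_2^2}.
\]
For $\beta<\infty$ this gives both forms of (\ref{r-active}), because $a_i\to\beta^{i/2}z_i$ and
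$\overline\delta_i=z_1^iz_i$ for $i\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $a_1/\beta\to\kappa$ and $a_2/\beta\to z_2$, which is the last assertion. Lemma~\ref{L2} gives
$b=1+\E_{12}\lambda_1\to1+z_2$ and $h=\E_{12}\lambda_{12}\to\kappa$.

Given $D_1,D_2$, the vector $(d_{12},\,d_1'-d_{12},\,d_2'-d_{12})$ counts three mutually exclusive outcomes in
$n-2$ independent trials. Its generating function on $[0,1]^3$ is
\[
 \Bigl(1-\frac{\lambda_{12}(1-t_0)+(\lambda_1-\lambda_{12})(1-t_1)+(\lambda_2-\lambda_{12})(1-t_2)}{n-2}\Bigr)^{n-2}.
\]
By Lemma~\ref{L2} and bounded convergence, the vector converges in distribution under $\PP_{12}$ to a vector
$(\eta_0,\eta_1,\eta_2)$ with independent coordinates. Here $\eta_0$ is Poisson with mean $\kappa$, and
$\eta_i$ is mixed Poisson with parameter $\zeta_i-\kappa\ge0$. Since $\E_{12}d_1'\to z_2=\E(\eta_0+\eta_1)$, the variables
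$d_1'$ and $d_{12}\le d_1'$ are uniformly integrable.

The sum $\eta_0+\eta_2$ is mixed Poisson with parameter $\zeta_2$, so
$\pi_k:=\PP(\eta_0+\eta_2=k)=(k+1)p_{k+1}/z_1^2$. This is positive for $k\ge0$, and $\pi_{-1}=0$. Using
$j\,\PP(\eta_0=j)=\kappa\,\PP(\eta_0=j-1)$ we obtain
\begin{align*}
 h_{k+1}&\to\E(\eta_0\,|\,\eta_0+\eta_2=k)=\kappa\,\pi_{k-1}/\pi_k,\\
 b_{k+1}-h_{k+1}&\to1+\E(\eta_1\,|\,\eta_0+\eta_2=k)=1+z_2-\kappa. \qedhere
\end{align*}
\end{proof}

\subsection{Passive graph}

Assume (iii) and (iv), and put $\nu=n/m$. In every case of Theorems \ref{T3} and \ref{T4} we have
$n\beta_n^3\to\infty$, that is, $\nu^2=o(m)$. We assume this from now on. For $j=1,2$ put
\[
 l_{ij}=\I_{\{w_j\in D_i\}}(X_i-1),\qquad T_j=\sum_{i=1}^nl_{ij},\qquad
 U_j=T_j-\hE T_j,\qquad Q_j=T_j-d_j .
\]
Thus $T_j$ counts the neighbours of $w_j$ with multiplicity. The variables $T_j,U_j,Q_j$ are symmetric.

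The fixed witness is $\{w_1,w_2\in D_1\}$. Under $\hP$ the sets are independent, $D_2,\dots,D_n$ keep their law, and
$\hP(X_1=x)=(x)_2P(x)/y_2$. Consequently, under $\hP$, the variable $X_1^2$ is uniformly integrable and $X_1-1$
converges in distribution to a variable $A$ with $\PP(A=a)=(a+1)a\,\PP(Z=a+1)/\E(Z)_2$. The
$\hP$-variance of $X_1$ is
\[
 \sigma_n^2=(y_2y_4+y_2y_3-y_3^2)/y_2^2\to\Var\,A .
\]
Under $\hP$ we have $T_j=X_1-1+L_j$, where $L_j=\sum_{i\ge2}l_{ij}$. For $i\ge2$,
\[
 \E l_{ij}=y_2/m,\qquad \E l_{ij}^2=(y_2+y_3)/m,\qquad \E l_{ij}^3=O(m^{-1}),\qquad \E l_{i1}l_{i2}=O(m^{-2}).
\]
Summing independent terms gives $\hE L_j^3=O(1+\nu^3)$ and
\begin{equation}\label{mom}
\begin{gathered}
 \hE T_j=1+y_3/y_2+(n-1)y_2/m,\\
 \hE U_j^2=\sigma_n^2+\nu(y_2+y_3)+o(1),\qquad \hE U_1U_2=\sigma_n^2+o(1).
\end{gathered}
\end{equation}

For $\beta\in(0,\infty)$ we also use the standard size-biasing identity for compound Poisson sums.
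If $A$ is independent of $d_{**}$ and $\psi\ge0$, then
\begin{equation}\label{palm}
 \E\sum_{i=1}^\Lambda\tilde Z_i\,\psi(\tilde Z_i,d_{**})=\delta_{*1}\,\E\psi(A,A+d_{**}),
 \qquad \delta_{*1}=\beta^{-1}\E(Z)_2 .
\end{equation}
It follows from $k\,\PP(\Lambda=k)=\E\Lambda\cdot\PP(\Lambda=k-1)$ and
$\E\Lambda\cdot a\,\PP(\tilde Z_1=a)=\delta_{*1}\PP(A=a)$. In particular,
$\E(A+d_{**})^i=\delta_{*(i+1)}/\delta_{*1}$ for $i=1,2$.

\begin{lem}\label{L3}
We have $\eps\to0$ and, for $j=1,2$,
\begin{gather}
 \hE|\rho-1|(1+U_j^2)=O\bigl(\nu(1+\nu)/m\bigr)=o(1),\label{transfer}\\
 \hE Q_j=O\bigl((1+\nu^2)/m\bigr),\qquad \hE Q_j^2=o(1+\nu).\label{Q}
\end{gather}
\end{lem}

\begin{proof}
Each of the other $n-1$ witnesses has probability $y_2/(m)_2$, so $\eps=O(\nu/m)$. Conditioning on one of
them replaces one summand of $L_j$ by an independent copy of $X_1-1$, whose second moment is bounded.
The second moment of $U_j$ thus remains $O(1+\nu)$. By the union bound,
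$\hE(1+U_j^2)\I_{\{N>1\}}=O(\nu(1+\nu)/m)$, and (\ref{transfer}) follows from (\ref{rho}).

Now condition on $D_1$, on all the sizes, and on which sets contain $w_j$. This determines $T_j$. The excess $Q_j$ is at
most the sum of $|D_i\cap D_{i'}|-1$ over the pairs $i<i'$ of sets containing $w_j$. Such a term has conditional mean
$l_{ij}l_{i'j}/(m-1)$. Hence the conditional mean of $Q_j$ is at most $T_j^2/m$, which gives the first bound in
(\ref{Q}). Since $0\le Q_j\le T_j\le2\max\{X_1,L_j\}$, it also gives
\[
 \hE Q_j^2\le\hE\min\{T_j^2,T_j^3/m\}\le8\,\hE\min\{X_1^2,X_1^3/m\}+8\,\hE L_j^3/m .
\]
The first term on the right tends to zero by uniform integrability. The second is
$O((1+\nu^3)/m)=o(1+\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma~\ref{L1} and (\ref{transfer}), the first and second moments of $(U_1,U_2)$ under $\PP_{12}$ and
$\hP$ differ by $o(1)$. Up to an additive constant, $d_j$ equals $U_j-Q_j$, and
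$\E_{12}Q_j^2\le2\hE Q_j^2=o(1+\nu)$. So (\ref{mom}) and the Cauchy--Schwarz inequality give
\[
 r=\frac{\sigma_n^2+o(1+\nu)}{\sigma_n^2+\nu(y_2+y_3)+o(1+\nu)} .
\]
If $\nu\to\infty$, this tends to $0$. If $\nu\to0$, it tends to $1$ provided that $\Var\,A>0$, which is the hypothesis
on atoms. If $\nu\to\beta^{-1}\in(0,\infty)$, it gives (\ref{r-passive}). In that case
$\nu(y_2+y_3)\to\E\Lambda\cdot\E\tilde Z_1^2=\Var\,d_{**}$, so
$r\to1-\Var\,d_{**}/\Var(A+d_{**})$. By (\ref{palm}) this is (\ref{r-passive2}).
\end{proof}

\begin{proof}[Proof of Remark 2]
Here $\nu\to0$. Under $\hP$, the variable $d_j'=d_j-1$ is at most the number of $i\ge2$ with
$D_i\cap\{w_1,w_2\}=\{w_j\}$. No $i$ is counted for both values of $j$, so $\hE d_j'\le2\nu$ and
$\hE d_1'd_2'\le4\nu^2$. As $\rho\le2$, we get $\Cov_{12}(d_1,d_2)=O(\nu^2)$. On the event $\{N=1,\,L_1=1\}$ we have
$d_1'=1$ and $\rho\ge1$, and its $\hP$-probability is
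\[
 (n-1)\,\frac{2(m-2)}{(m)_2}\,\Bigl(1-\frac2m\Bigr)^{n-2}=(2+o(1))\nu .
\]
Hence $\Var_{12}\,d_1\ge(2+o(1))\nu-O(\nu^2)$ and $r=O(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Under $\hP$ write $d_{12}=X_1-2+R$, where $R$ counts the common neighbours outside $D_1$. Such a vertex is linked
to $w_1$ and $w_2$ either by a single set or by two different sets among $D_2,\dots,D_n$. Thus
\[
 \hE R\le m\Bigl(\frac{ny_3}{(m)_3}+\frac{n^2y_2^2}{(m)_2^2}\Bigr)=O(n^{-1}).
\]
Since $d_{12}\le d_1\le T_1\le O(1)(1+U_1^2)$, Lemmas~\ref{L1} and~\ref{L3} give
\[
 b=\hE T_1+O(n^{-1}),\qquad h=\hE(X_1-2)+O(n^{-1})=y_3/y_2+O(n^{-1}).
\]
With (\ref{mom}), these are the first expressions for $b$ and $h$. Their limits are $\E A+\delta_{*1}$ and $\E A-1$,
so (\ref{palm}) gives the second expressions.

The set $D_2$ contains both $w_1$ and $w_2$ with probability $O(m^{-2})$. Hence, for $t_1,t_2\in(0,1]$,
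\begin{align*}
 \hE\, t_1^{L_1}t_2^{L_2}
 &=\Bigl(1+\frac1m\sum_{j=1}^2\E X_2(t_j^{X_2-1}-1)+O(m^{-2})\Bigr)^{n-1}\\
 &\to\prod_{j=1}^2\exp\bigl(\beta^{-1}\E Z(t_j^{Z-1}-1)\bigr)=\E t_1^{d_{**}}\,\E t_2^{d_{**}} .
\end{align*}
Also $Q_1=Q_2=R=0$ with $\hP$-probability tending to one. It follows that $(d_1,d_2,d_{12})$ converges in
distribution to $(A+C_1,\,A+C_2,\,A-1)$, where $A,C_1,C_2$ are independent and $C_1,C_2$ are copies of $d_{**}$.
Its coordinates are uniformly integrable, because $\hE T_j^2=O(1)$. By Lemma~\ref{L1} both statements hold under
$\PP_{12}$. Applying (\ref{palm}) to the numerator and the denominator below, we conclude that
\[
 h_k\to\frac{\E(A-1)\I_{\{A+C_2=k\}}}{\PP(A+C_2=k)}
 =\frac{\E\, d_{2*}\I_{\{d_{**}=k\}}}{k\,\PP(d_{**}=k)} .
\]
Since $C_1$ is independent of $A+C_2$, we also have $b_k-h_k\to1+\E C_1=1+\delta_{*1}$. Finally,
$\beta^{-1}y_2\to\delta_{*1}$.
\end{proof}

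\end{document}
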